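# A short proof of the eigenvalue gap bound for inhomogeneous symmetric random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Wang proved that a symmetric matrix with independent, centered, variance-one, uniformly subgaussian entries satisfies $\mathbb P(\lambda_{i+k}-\lambda_i\le\varepsilon/\sqrt n)\le(C\varepsilon)^{k(k+1)/2}+e^{-cn}$. We give a short, self-contained proof, which also improves $C\varepsilon$ to $C\varepsilon/k$. The main step, that approximate eigenvectors have no arithmetic structure, becomes a first-moment volume computation.

## 1. Introduction

Write $\lambda_1\le\dots\le\lambda_n$ for the eigenvalues of a real symmetric $n\times n$ matrix $A$.

**Theorem A** (Song–Wang [SW, Theorem 1.1]). *Suppose that the entries of $A$ on and above the diagonal are independent, with mean $0$, variance $1$ and $\psi_2$-norm at most $T$. There are $C,c>0$, depending only on $T$, such that for $n\ge C$, $1\le k\le cn/\log n$, $1\le i\le n-k$ and $\varepsilon\ge0$,*
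$$\mathbb P\big(\lambda_{i+k}-\lambda_i\le \varepsilon/\sqrt n\big)\le (C\varepsilon)^{k(k+1)/2}+e^{-cn}.$$

### Previous results

Nguyen, Tao and Vu [NTV] proved the first repulsion bounds for discrete entries. Nguyen [N] obtained exponents quadratic in $k$ with error $e^{-n^c}$. The exponential error is due to Campos, Jenssen, Michelen and Sahasrabudhe [CJMS2, Theorem 1.3], who proved the bound $(C\varepsilon)^k+2e^{-cn}$ for identically distributed entries. Besides Theorem A, Song and Wang proved a bound at the natural scale $k/\sqrt n$, with a smaller exponent and for $k\ge C\log n$ [SW, Theorem 1.3].

The exponential error is the difficult part. Both [CJMS2] and [SW] obtain it by the method of [CJMS1]. That method combines an inverse Littlewood–Offord theorem for conditioned random walks, nets of orthonormal frames, a threshold decomposition of the sphere, and a second-moment bound on the size of a net.

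Recently Liang, Yu and Yu [LYY] gave a new proof that the singularity probability is exponentially small, and [OA] gives its sharp rate for sign matrices. Those theorems concern exact rank rather than gaps.

### What is new

Fix $K\ge1$. Call a real random variable $\xi$ *admissible* if
$$\operatorname{Var}\xi\ge1\quad\text{and}\quad \mathbb E(\xi-\mathbb E\xi)^4\le K.$$
A random vector is admissible if its coordinates are independent and admissible. A symmetric random matrix is admissible if its entries on and above the diagonal are independent and those above the diagonal are admissible.

**Theorem 1.** *There are $C,c>0$, depending only on $K$, such that for $n\ge C$, every admissible $n\times n$ matrix $A$, all $1\le i<i+k\le n$ and all $\varepsilon\ge0$,*
$$\mathbb P\Big(\lambda_{i+k}-\lambda_i\le \frac{\varepsilon k}{\sqrt n},\ \ \|A\|\le K\sqrt n\Big)\le (C\varepsilon)^{k(k+1)/2}+e^{-cn}.$$

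Under the hypotheses of Theorem A, there is $K=K(T)$ for which $A$ is admissible and $\mathbb P(\|A\|>K\sqrt n)\le4e^{-n}$ [V2, Corollary 4.4.8]. So Theorem 1, applied with $\varepsilon/k$, gives Theorem A for every $k$, with $C\varepsilon/k$ in place of $C\varepsilon$. We do not treat the results of [SW] on singular values and delocalization.

The main contribution is the proof, which has three simplifications.

1. The conditioned inverse Littlewood–Offord theorem ([CJMS1, Theorem 1.2], [SW, Appendix B]) is replaced by one application of Gaussian concentration (Lemma 2).
2. The rank estimate using nets of frames ([SW, Appendix C]) is replaced by choosing a set of rows that maximizes a determinant (Lemma 4).
3. The threshold decomposition, its nets and the second moment ([SW, Sections 4–5, Appendices A and D]) are not needed. We stop at the first scale where one block of coordinates is structured, and there a first moment suffices (Proposition 5).

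Beyond elementary probability and linear algebra, the proof of Theorem 1 uses only **Gaussian concentration** [BLM, Theorem 5.5]: if $f$ is a $1$-Lipschitz function of a standard Gaussian vector, then
$$\mathbb Ee^{s(f-\mathbb Ef)}\le e^{s^2/2}\quad\text{for all } s\in\mathbb R,\qquad\text{and hence }\operatorname{Var}f\le1. \tag{1}$$

**Borrowed ideas.** The recursion on minors comes from [NTV] and [SW]. Comparing with an off-diagonal block, averaging over part of the vector, and offsetting small singular values by their improbability all come from [CJMS1], which builds on [Ti]. The first structured scale is a form of the least common denominator of [RV], used on blocks in [V1] and for inhomogeneous entries in [LTV]. Lemma 3 is the standard incompressibility argument [RV, V1]. The function $[x]$ below is a variant of the $\xi$-norm of [TV]. The row selection is an exchange argument of the kind used in optimal design, and is analogous to choosing a spanning set of rows in [KKS].

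**Conventions.** The constants $C,c>0$ depend only on $K$ and may change from line to line. We always take $n$ sufficiently large in terms of $K$. The Euclidean norm is $|\cdot|$, and $P_H$ is the orthogonal projection onto $H$. The letters $g$ and $G$ denote a standard Gaussian variable and vector, independent of everything else. We repeatedly use
$$e^{-|u|^2/2}=\mathbb Ee^{\mathrm i\langle G,u\rangle}. \tag{2}$$

## 2. Characteristic functions

Put $M=\sqrt{32K}$ and $p=1/(4M^2)$. Let $\xi$ be admissible, let $\xi'$ be an independent copy, and put $\eta=|\xi-\xi'|$. Since $\mathbb E\eta^4\le16K$,
$$2\le\mathbb E\eta^2\le1+M^2\,\mathbb P(1\le\eta\le M)+\tfrac12 .$$
Thus $\mathbb P(1\le\eta\le M)\ge2p$. Let $\zeta$ have the law of $\eta$ conditioned on $1\le\eta\le M$. The inequality $u\le e^{-(1-u^2)/2}$ gives
$$|\mathbb Ee^{\mathrm is\xi}|\le\exp\big(-\tfrac12\mathbb E(1-\cos s\eta)\big)\le\exp\big(-p\,\mathbb E(1-\cos s\zeta)\big).$$

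For an admissible vector $X\in\mathbb R^d$, construct $\zeta_i$ from $X_i$ in this way. Define the deterministic function $[x]=[x]_X\ge0$ by
$$[x]^2=p\sum_i\mathbb E(1-\cos\zeta_ix_i)=\frac p2\sum_i\mathbb E|e^{\mathrm i\zeta_ix_i}-1|^2 .$$
For random signs, $[x]$ is comparable to the distance from $x$ to a lattice. We need four properties.

**(P1)** There is a random vector $Y$ such that $|\mathbb Ee^{\mathrm i\langle x,X\rangle}|\le e^{-[x]^2}=\mathbb Ee^{\mathrm i\langle x,Y\rangle}$ for all $x$.

Indeed, take independent coordinates $Y_i$, each a sum of Poisson$(p)$ many independent copies of $\zeta_i$ with independent uniform signs.

**(P2)** The function $[\cdot]$ is even and $1$-Lipschitz.

This follows from the second formula, the triangle inequality in $L^2$, and $pM^2\le1$.

**(P3)** If $\|x\|_\infty\le1/M$, then $[x]\ge|x|/(4M)$.

This follows from $1-\cos u\ge u^2/4$ for $|u|\le1$.

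**(P4)** For all $\delta,R>0$,
$$\int_{\mathbb R^d}\exp\big(-[x]^2/\delta^2-|x|^2/R^2\big)\,dx\le\big(C\delta(1+R)\big)^d .$$

The integral factorizes over coordinates. By Jensen's inequality, it suffices to bound one factor with $\zeta\in[1,M]$ fixed. Since $1-\cos u\ge c\operatorname{dist}(u,2\pi\mathbb Z)^2$, the function $s\mapsto\exp(-p(1-\cos\zeta s)/\delta^2)$ has integral at most $C\delta$ over each unit interval. The maxima of $e^{-s^2/R^2}$ on the intervals $[l,l+1]$, $l\in\mathbb Z$, sum to at most $2(1+R)$. This proves (P4).

**Lemma 2.** *There is $\kappa=\kappa(K)\in(0,1)$ such that for every $x\in\mathbb R^d$ and every centered Gaussian vector $Z\in\mathbb R^d$ with covariance $\Sigma\preceq\mathrm{Id}$,*
$$\mathbb Ee^{-[x+Z]^2}\le2\exp\big(-\kappa[x]^2-\kappa\operatorname{tr}\Sigma\big).$$

*Proof.* By (P2), $f=[x+\Sigma^{1/2}G]$ is a $1$-Lipschitz function of $G$. Let $\mu=\mathbb Ef$. From $f^2\ge\frac23\mu f-\frac19\mu^2$ and (1),
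$$\mathbb Ee^{-f^2}\le e^{-\mu^2/3}\le2e^{-\mathbb Ef^2/3}.$$
For fixed $\zeta\in[1,M]$, since $\Sigma_{ii}\le1$,
$$\begin{aligned}\mathbb E\big(1-\cos\zeta(x_i+Z_i)\big)&=\big(1-e^{-\zeta^2\Sigma_{ii}/2}\big)+e^{-\zeta^2\Sigma_{ii}/2}(1-\cos\zeta x_i)\\&\ge\tfrac14\Sigma_{ii}+e^{-M^2/2}(1-\cos\zeta x_i).\end{aligned}$$
Averaging over $\zeta_i$ and summing gives $\mathbb Ef^2\ge\frac p4\operatorname{tr}\Sigma+e^{-M^2/2}[x]^2$. ∎

## 3. Approximate eigenvectors are spread

In Sections 3–5, $A$ is an admissible $n\times n$ matrix. We say that a property holds *typically* if there is an event of probability at most $e^{-cn}$, determined by $A$, outside which $\|A\|\le2K\sqrt n$ implies the property. Put
$$r(x)=\min_{\lambda\in\mathbb R}|(A-\lambda)x|.$$
This function is positively homogeneous, and the minimum is attained at some $|\lambda|\le\|A\|$.

**Lemma 3.** *There is $\rho=\rho(K)\in(0,1/10)$ such that, typically, every unit vector $v$ with $r(v)\le1$ has at least $\rho n$ coordinates satisfying $\rho\le\sqrt n\,|v_i|\le1/\rho$.*

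*Proof.* Fix a unit vector $v$ and a real $\lambda$. The Gaussian vector $Z=\frac12(v_iG_j+v_jG_i)_{i<j}$ satisfies $|Z|\le|G|$, so its covariance is at most $\mathrm{Id}$. The trace of its covariance is $(n-1)/4$. Apply (2), (P1) and Lemma 2 to the admissible vector $(A_{ij})_{i<j}$:
$$\mathbb Ee^{-|(A-\lambda)v|^2/8}\le\mathbb Ee^{-[Z]^2}\le2e^{-\kappa(n-1)/4}.$$
Therefore
$$\mathbb P\big(|(A-\lambda)v|\le\sqrt{\kappa n}\big)\le3e^{-\kappa n/8}. \tag{3}$$

The unit vectors with at most $2\rho n$ nonzero coordinates have a $\rho$-net of size at most $(5/\rho^2)^{2\rho n}$, by the usual volume bound. Suppose that $\|A\|\le2K\sqrt n$, and that a unit vector $v$ with $r(v)\le1$ has fewer than $2\rho n$ coordinates with $\sqrt n|v_i|\ge\rho$. Then $v$ is within $3\rho$ of a net point $v'$. So for some integer $\lambda$ with $|\lambda|\le2K\sqrt n$,
$$|(A-\lambda)v'|\le2+12K\rho\sqrt n.$$
For small $\rho$, (3) and a union bound show that such a pair $(v',\lambda)$ exists with probability at most $e^{-cn}$. Finally, a unit vector has at most $\rho^2n$ coordinates with $\sqrt n|v_i|>1/\rho$. ∎

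## 4. An averaged small ball estimate

Let $\{1,\dots,n\}=I\sqcup J$ with $1\le d=|I|\le n/5$. Write vectors as $y=(a,b)\in\mathbb R^I\times\mathbb R^J$. For $j\in J$, let $[\cdot]_j$ be the function on $\mathbb R^I$ associated with the partial row $(A_{ji})_{i\in I}$, and put
$$q_j(a)=\mathbb E\exp\big(-\kappa\,[ga/\sqrt n]_j^2\big).$$

**Lemma 4.** *Let $a\in\mathbb R^I$, $\lambda\in\mathbb R$ and $1\le N\le e^{\kappa n/5}$. Let $b\in\mathbb R^J$ be centered Gaussian with covariance $N^2\mathrm{Id}$, independent of $A$. Then*
$$\mathbb E_{A,b}\exp\Big(-\frac{|(A-\lambda)(a,b)|^2}{2n}\Big)\le C^nN^{-d}\prod_{j\in J}q_j(a).$$

*Proof.* **Step 1: passing to independent rows.** Let $Y_j\in\mathbb R^I$, $j\in J$, be independent vectors given by (P1) for the functions $[\cdot]_j$. Put
$$f_j=e^{-\langle Y_j,a\rangle^2/2n},\qquad y=(a,b),\qquad w=G/\sqrt n.$$
For $j\in J$ and $i\in I$, the entry $A_{ji}$ has coefficient $w_ja_i+b_jw_i$ in $\langle w,Ay\rangle$. Fix $b$, and bound the characteristic functions of all other entries by $1$. Using (2), then (P1), then (2) again,
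$$\begin{aligned}\mathbb E_Ae^{-|(A-\lambda)y|^2/2n}&\le\mathbb E_w\big|\mathbb E_Ae^{\mathrm i\langle w,Ay\rangle}\big|\\&\le\mathbb E_w\mathbb E_Y\exp\Big(\mathrm i\sum_{j\in J}\langle Y_j,\,w_ja+b_jw_I\rangle\Big)\\&=\mathbb E_Y\Big[e^{-|\sum_jb_jY_j|^2/2n}\prod_{j\in J}f_j\Big].\end{aligned}$$
For $S\subseteq J$, define the positive definite $d\times d$ matrix
$$Q_S=\frac n{N^2}\mathrm{Id}+\sum_{j\in S}Y_jY_j^{\mathsf T}.$$
The Gaussian integral over $b$ is $\mathbb E_be^{-|\sum_jb_jY_j|^2/2n}=N^{-d}\det(Q_J/n)^{-1/2}$. It remains to prove
$$\mathbb E\Big[\det(Q_J/n)^{-1/2}\prod_{j\in J}f_j\Big]\le C^n\prod_{j\in J}q_j(a). \tag{4}$$

**Step 2: selecting rows.** Choose $S\subseteq J$ to maximize $2^{-|S|}\det Q_S$, and put $L_j=\langle Q_S^{-1}Y_j,Y_j\rangle$. Adding an index $j\notin S$ multiplies the determinant by $1+L_j$, so $L_j\le1$ for such $j$. Removing an index $j\in S$ multiplies it by $1-L_j$, so $L_j\ge1/2$ for such $j$. Since $\sum_{j\in S}L_j\le\operatorname{tr}(Q_S^{-1}Q_S)=d$, we get $|S|\le2d$.

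Also $\det Q_J\ge\det Q_S$. Hence the left side of (4) is at most
$$\sum_{|S|\le2d}\mathbb E\Big[\det(Q_S/n)^{-1/2}\prod_{j\in S}f_j\prod_{j\in J\setminus S}f_j\,\mathbf 1\{\langle Q_S^{-1}Y_j,Y_j\rangle\le1\}\Big]. \tag{5}$$

**Step 3: the other rows.** Fix $S$ in this sum and condition on $(Y_j)_{j\in S}$. Let $\mu_1\le\dots\le\mu_d$ be the eigenvalues of $Q_S$. Let $m$ be the largest index with $\mu_m\le\kappa m$, or $m=0$ if there is none. All eigenvalues are at least $n/N^2$, so
$$\det(Q_S/n)\ge N^{-2m}\prod_{l=m+1}^d\frac{\kappa l}n\ge N^{-2m}\frac{\kappa^nn!}{n^n}\ge N^{-2m}(\kappa/e)^n. \tag{6}$$

Let $P$ project onto the first $m$ eigenvectors of $Q_S$. If $\langle Q_S^{-1}Y_j,Y_j\rangle\le1$, then $|PY_j|^2\le\kappa m$. So for $j\in J\setminus S$, by (2), (P1) and Lemma 2,
$$\begin{aligned}\mathbb E_{Y_j}\big[f_j\mathbf 1\{\langle Q_S^{-1}Y_j,Y_j\rangle\le1\}\big]&\le e^{\kappa m/2}\,\mathbb E_{Y_j}\big[f_je^{-|PY_j|^2/2}\big]\\&=e^{\kappa m/2}\,\mathbb E_{g,G}\exp\big(-[ga/\sqrt n+PG]_j^2\big)\\&\le2e^{-\kappa m/2}q_j(a).\end{aligned}$$
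These rows are independent, and there are at least $n-3d\ge2n/5$ of them. Together they gain a factor $e^{-\kappa mn/5}\le N^{-m}$, which cancels the factor $N^m$ coming from (6).

The resulting bound does not depend on $m$, so we can integrate the rows $j\in S$, using $\mathbb Ef_j=\mathbb E\exp(-[ga/\sqrt n]_j^2)\le q_j(a)$. Each of the at most $2^n$ terms of (5) is thus at most $2^n(e/\kappa)^{n/2}\prod_{j\in J}q_j(a)$. This proves (4). ∎

## 5. Approximate eigenvectors have no arithmetic structure

**Proposition 5.** *There is $\beta=\beta(K)>0$ with the following property. Fix the law of an admissible vector $X\in\mathbb R^n$. Typically, every $x\in\mathbb R^n$ with $|x|\le e^{\beta n}$ and $r(x)\le\min(|x|,\sqrt n)$ satisfies*
$$[x]_X^2\ge\beta\min(|x|^2,n).$$

We follow the ray through a counterexample until a block of its coordinates first becomes structured. There is no structure before that point, so Lemma 4 gives a good bound there. The structure at that point confines it to a set of very small volume.

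*Proof.* Put
$$d=\lceil\rho n\rceil,\qquad R_0=\rho/M,\qquad\gamma=\rho^{3/2}/(4M).$$
Let $0<\delta<\gamma R_0/2$ be a constant chosen at the end, and put $\beta=\kappa\delta^2/5$. **In this proof $C$ does not depend on $\delta$**, although the lower bound on $n$ may.

For a set $I$ of size $d$ with complement $J$, define
$$h_I(a)=\min\Big([a]_{X_I},\ \min_{j\in J}[a]_j\Big),\qquad a\in\mathbb R^I.$$
This function is deterministic, even and $1$-Lipschitz. For $R\ge R_0$, let $\Omega_{I,R}$ be the set of $a\in\mathbb R^I$ such that
$$|a|\le3R\sqrt n,\qquad h_I(a)\le3\delta\sqrt n, \tag{7}$$
$$h_I(sa)\ge\sqrt n\,\min(\gamma R|s|/2,\ \delta)\quad\text{for all }|s|\le1. \tag{8}$$
Define the random volume
$$V_{I,R,\lambda}=\operatorname{vol}\big\{(a,b):\ a\in\Omega_{I,R},\ |b|\le3R\sqrt n,\ |(A-\lambda)(a,b)|\le5K\delta n\big\}.$$
We consider only the triples $(I,R,\lambda)$ with
$$R\in\{R_0,2R_0,4R_0,\dots\},\quad R\sqrt n\le e^{\beta n},\qquad\lambda\in e^{-n}\mathbb Z,\quad|\lambda|\le2K\sqrt n.$$
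There are at most $C^n$ such triples.

**Step 1: a counterexample forces $V_{I,R,\lambda}\ge\delta^n$ for some triple.** Suppose that $\|A\|\le2K\sqrt n$, that the conclusion of Lemma 3 holds, and that $x$ is a counterexample. Then $x\ne0$, and $v=x/|x|$ satisfies $r(v)\le1$. Let $I$ consist of $d$ of the coordinates supplied by Lemma 3. By (P3),
$$h_I(\theta v_I)\ge\gamma\theta\qquad\text{for }0\le\theta\le R_0\sqrt n. \tag{9}$$
On the other hand, $h_I(x_I)\le[x]_X<\delta\min(|x|,\sqrt n)$. Hence $|x|>R_0\sqrt n$. Moreover $h_I(\theta v_I)$ is above $2\delta\sqrt n$ at $\theta=R_0\sqrt n$ and below it at $\theta=|x|$.

Let $\theta$ be the least number in $[R_0\sqrt n,|x|]$ with $h_I(\theta v_I)=2\delta\sqrt n$. Put $z=\theta v$, and choose $R$ with $R\sqrt n\le\theta<2R\sqrt n$. By (9) and the minimality of $\theta$,
$$h_I(sz_I)\ge\sqrt n\,\min(\gamma R|s|,\ 2\delta)\qquad\text{for }|s|\le1.$$
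Since $r(z)\le\sqrt n$ and $|z|\le e^n$, some $\lambda$ in our grid satisfies $|(A-\lambda)z|\le\sqrt n+1$.

Now let $|y-z|\le\delta\sqrt n$. Then $|y|\le3R\sqrt n$. Since $h_I$ is $1$-Lipschitz and $\delta\le\gamma R/2$, the vector $y_I$ satisfies (7) and (8). Also
$$|(A-\lambda)y|\le\sqrt n+1+4K\delta n\le5K\delta n.$$
So the set defining $V_{I,R,\lambda}$ contains a ball of radius $\delta\sqrt n$, and hence a cube of side $\delta$.

**Step 2: $\mathbb EV_{I,R,\lambda}\le C^n\delta^{n+d}$ for every triple.** The function $h_I$ is a minimum of at most $n$ functions satisfying (P4). By (7) and $R\ge R_0$,
$$\operatorname{vol}\Omega_{I,R}\le ne^{18n}\big(C\delta(1+R)\big)^d\le C^n(\delta R)^d. \tag{10}$$

Put $N=R/\delta$, so that $1\le N\le e^{\beta n}$ for large $n$. Fix $a\in\Omega_{I,R}$. Applying (8) with $s=g/(\delta\sqrt n)$ gives, for every $j\in J$,
$$q_j(a/\delta)\le\mathbb Ee^{-\kappa\gamma^2N^2g^2/4}+e^{-\kappa\delta^2n}+\mathbb P(|g|>\delta\sqrt n)\le\frac CN+3e^{-\beta n}\le\frac CN .$$

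On the ball $|b|\le3R\sqrt n$, Lebesgue measure is at most $C^nR^{n-d}$ times the centered Gaussian measure with covariance $R^2\mathrm{Id}$. Furthermore,
$$\mathbf 1\{|(A-\lambda)y|\le5K\delta n\}\le C^n\exp\Big(-\frac{|(A-\lambda)(y/\delta)|^2}{2n}\Big).$$
Lemma 4, applied to $(a/\delta,b/\delta)$, therefore yields
$$\int_{|b|\le3R\sqrt n}\mathbb P\big(|(A-\lambda)(a,b)|\le5K\delta n\big)\,db\le C^nR^{n-d}N^{-n}=C^n\delta^nR^{-d}.$$
Integrating over $a$ and using (10) completes Step 2.

By Markov's inequality and a union bound, the probability that some $V_{I,R,\lambda}$ is at least $\delta^n$ is at most $C^n\delta^d\le(C\delta^\rho)^n$. Choose $\delta$ so that $C\delta^\rho\le1/e$. Step 1 and Lemma 3 now give the proposition. ∎

**Corollary 6.** *Fix a realization of $A$ satisfying the conclusion of Proposition 5. Let $H$ be spanned by $\ell\le2\sqrt n$ orthonormal eigenvectors whose eigenvalues lie in an interval of length $t\le1$. If $\tau\ge\max(t,e^{-\beta n/2})$, then*
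$$\mathbb P_X\big(|P_HX|\le\tau\sqrt\ell\big)\le(C\tau)^\ell+e^{-cn}.$$

*Proof.* Let $G$ be standard Gaussian in $H$. By Markov's inequality, (2) and (P1), the probability is at most
$$e^{\ell/2}\,\mathbb Ee^{-|P_HX|^2/2\tau^2}\le e^{\ell/2}\,\mathbb Ee^{-[G/\tau]_X^2}.$$
If $|G|\le\sqrt n$, then $x=G/\tau$ satisfies $|x|\le e^{\beta n}$ and $r(x)\le t|x|\le\min(|x|,\sqrt n)$. Hence
$$\begin{aligned}\mathbb Ee^{-[G/\tau]_X^2}&\le\mathbb Ee^{-\beta|G|^2/\tau^2}+e^{-\beta n}+\mathbb P(|G|>\sqrt n)\\&\le(C\tau)^\ell+e^{-\beta n}+2^{\ell/2}e^{-n/4}.\end{aligned}$$
Since $\ell\le2\sqrt n$, the result follows. ∎

## 6. Proof of Theorem 1

First assume that
$$k\le\sqrt n\qquad\text{and}\qquad e^{-\beta n/4}\le\varepsilon\le1.$$
Fix $i$ and put $t=\varepsilon k/\sqrt n\le\varepsilon$. For $0\le\ell\le k$ and a principal submatrix $B$ of $A$ of size $m=n-k+\ell$, define the event
$$\mathcal G(B)=\big\{\lambda_{i+\ell}(B)-\lambda_i(B)\le t,\ \ \|B\|\le K\sqrt n\big\}.$$
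Let $\pi_\ell$ be the maximum of $\mathbb P(\mathcal G(B))$ over all index sets of this size. We must bound $\pi_k$. Each such $B$ is admissible and has size $m\ge n/2$, so $\mathcal G(B)$ implies $\|B\|\le2K\sqrt m$.

**Removing one row and column.** Let $\ell\ge1$. Write $B_j$ for $B$ with row and column $j$ removed, and $X_j$ for column $j$ without its diagonal entry. The vector $X_j$ is admissible and independent of $B_j$.

Let $U$ be spanned by orthonormal eigenvectors of $B$ with indices $i,\dots,i+\ell$. Let $H_j$ be spanned by orthonormal eigenvectors of $B_j$ with indices $i,\dots,i+\ell-1$, chosen as a measurable function of $B_j$.

Suppose $\mathcal G(B)$ holds. By Cauchy interlacing, the eigenvalues belonging to $H_j$ lie in $[\lambda_i(B),\lambda_{i+\ell}(B)]$. Thus $\mathcal G(B_j)$ holds for every $j$, and in particular $\pi_\ell\le\pi_{\ell-1}$.

Let $\lambda$ be the midpoint of that interval, and let a prime denote deletion of coordinate $j$. For a unit vector $u\in U$,
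$$u_jX_j=\big((B-\lambda)u\big)'-(B_j-\lambda)u'.$$
After projection onto $H_j$, each term on the right has norm at most $t/2$. Maximizing $|u_j|$ over such $u$ gives
$$|P_Ue_j|\,|P_{H_j}X_j|\le t. \tag{11}$$

Suppose also that the conclusion of Lemma 3 holds for $B$. Each of the $\ell+1$ eigenvectors spanning $U$ then has at least $\rho m$ coordinates of magnitude at least $\rho/\sqrt m$. By double counting, at least $\rho m/2$ indices $j$ are such a coordinate for at least $\rho(\ell+1)/2$ of these eigenvectors. For those $j$ we have $|P_Ue_j|^2\ge\rho^3\ell/(2n)$, so (11) gives
$$|P_{H_j}X_j|\le\tau\sqrt\ell,\qquad\text{where }\tau=2\rho^{-3/2}\varepsilon k/\ell.$$
Markov's inequality for the number of such indices yields
$$\mathbb P(\mathcal G(B))\le e^{-cn}+\frac2{\rho m}\sum_{j=1}^m\mathbb P\big(\mathcal G(B_j),\ |P_{H_j}X_j|\le\tau\sqrt\ell\big).$$

We have $\tau\ge\varepsilon\ge\max(t,e^{-\beta(m-1)/2})$. Condition on $B_j$, and apply Proposition 5 and Corollary 6 to $B_j$ and $X_j$. Each summand is then at most $(C\tau)^\ell\pi_{\ell-1}+e^{-cn}$. Together with $\pi_\ell\le\pi_{\ell-1}$, this gives
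$$\pi_\ell\le\min\big\{1,\ (C\varepsilon k/\ell)^\ell\big\}\,\pi_{\ell-1}+e^{-cn}.$$

**Iteration.** Since $\pi_0\le1$ and $(k/\ell)^\ell\le e^{k-\ell}$,
$$\pi_k\le\prod_{\ell=1}^k(C\varepsilon k/\ell)^\ell+ke^{-cn}\le(eC\varepsilon)^{k(k+1)/2}+ke^{-cn}.$$
This is the required bound after adjusting the constants.

**The remaining ranges.** For $\varepsilon>1$ the theorem is trivial. For $k\le\sqrt n$ and $\varepsilon<e^{-\beta n/4}$, monotonicity in $\varepsilon$ bounds the probability by $Ce^{-\beta n/4}+e^{-cn}$. So the theorem holds for all $k\le\sqrt n$, with some constants $C_1,c_1$.

Finally, let $k>\sqrt n$ and put $k_0=\lfloor\sqrt n\rfloor$. The $k$ gaps between $\lambda_i$ and $\lambda_{i+k}$ contain at least $k/(2k_0)$ disjoint blocks of $k_0$ consecutive gaps. If $\lambda_{i+k}-\lambda_i\le\varepsilon k/\sqrt n$, one of these blocks has total length at most $2\varepsilon k_0/\sqrt n$. When $2eC_1\varepsilon\le1$, a union bound shows that the probability in Theorem 1 is at most
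$$n\big(e^{-k_0(k_0+1)/2}+e^{-c_1n}\big)\le e^{-cn}.$$
When $2eC_1\varepsilon>1$, the theorem is trivial with $C=2eC_1$. ∎
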